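\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\wt}{{\rm wt}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CF}{{\cal F}}
\newcommand{\CS}{{\cal S}}
\newcommand{\CY}{{\cal Y}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\pr}{\par\noindent[{\bf Proof}]\quad}
\newcommand{\prend}{\hfill$\square$\par\medskip}
\newenvironment{statement}[1]
 {\par\medskip\noindent{\bf #1}\quad\itshape}{\par\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{Fusion Products of $C_m$-cofinite Modules\\ and the Frobenius Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Miyamoto's theorem that the fusion product of two
$C_m$-cofinite $\N$-gradable modules of a vertex operator algebra is a
$C_m$-cofinite $\N$-gradable module. All intertwining operators on the two
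modules satisfy one formal differential equation with operator coefficients,
and the theorem is read off from the recursion for its coefficients.
\end{abstract}

\section{Introduction}
A fusion product of two modules of a vertex operator algebra (VOA) is the
target of a universal intertwining operator. The natural candidate lies in the
product of the targets of all intertwining operators on the two modules. It
inherits every identity from the factors, but its vertex operators need not be
lower truncated. Miyamoto \cite{M1} proved that a cofiniteness condition
removes this obstacle. Our aim is to give a simpler proof of his theorem.

Let $V$ be a VOA. A ``module'' is a weak $V$-module, and elements $v\in V$ are
taken to be homogeneous. A module $U$ is $\N$-gradable if it has a
decomposition $U=\oplus_{r\in\N}U_{(r)}$ with
$v_nU_{(r)}\subseteq U_{(r+\wt(v)-n-1)}$. We use the cofiniteness condition
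of \cite{M1}.

\begin{statement}{Definition 1}
For an integer $m\geq 1$ and a module $T$, let $C_m(T)$ be the span of the
vectors $v_{-m}t$ with $t\in T$ and $\wt(v)>1-m$. We call $T$ $C_m$-cofinite
if $\dim T/C_m(T)<\infty$.
\end{statement}

Throughout, $U$ and $W$ are $C_m$-cofinite modules with fixed $\N$-gradings,
and
$$d=\dim (U/C_m(U))\cdot\dim (W/C_m(W)).$$
We write $I\binom{T}{U\,\,W}$ for the space of (logarithmic) intertwining
operators of type $\binom{T}{U\,\,W}$. Such an operator $\CY$ is
``surjective'' if the coefficients of the series $\CY(u,z)w$ span $T$.

\begin{statement}{Key Theorem}
There is a finite set $\Lambda\subseteq\C$ such that the following hold for
every module $T$ and every $\CY\in I\binom{T}{U\,\,W}$.
\begin{itemize}
\item[{\rm (1)}] For $u\in U_{(r)}$ and $w\in W_{(s)}$, the series
$z^{r+s}\CY(u,z)w$ involves only monomials $z^\lambda\log^kz$ with
$\lambda\in\Lambda+\N$ and $k<d$.
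\item[{\rm (2)}] If $\CY$ is surjective, then $\dim T/C_m(T)\leq d$.
\end{itemize}
\end{statement}

Part (1) makes the natural candidate a module, and part (2) makes it
cofinite. We obtain the Main Theorem of \cite{M1} in the following form.

\begin{statement}{Main Theorem}
For any VOA $V$, any $m\geq1$ and any $C_m$-cofinite $\N$-gradable modules $U$
and $W$, the fusion product $U\boxtimes W$ is a $C_m$-cofinite $\N$-gradable
module. More precisely, there are an $\N$-gradable module $F$ with
$\dim F/C_m(F)\leq d$ and a surjective $\CY^F\in I\binom{F}{U\,\,W}$, of
degree less than $d$ in $\log z$, with the following property. For every
module $T$ and every $\CY\in I\binom{T}{U\,\,W}$, there is a unique
homomorphism $f:F\to T$ with $f\circ\CY^F=\CY$.
\end{statement}

The inequality in (2) is due to Nahm \cite{N} in the physics literature.
Miyamoto \cite{M1} obtained a weaker bound by applying Huang's differential
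equations \cite{H1} to matrix coefficients. He then bounded the weights by
comparison with a target for which $\dim T/C_m(T)$ is maximal, and he bounded
the logarithms by means of the nilpotent part of $L(0)$. For lower-bounded
generalized modules, the sharp inequality was formulated by McRae and Sopin
\cite{MS}. Huang proved it without differential equations in \cite{H2}, and
for twisted modules and general $m$ in \cite{H3}. His treatment of the fusion
product \cite[Theorem 4.4]{H2} again uses a maximal target, within the dual
construction of $P(z)$-tensor products.

We do not pass to matrix coefficients. Instead we write a differential
equation for the $T$-valued series themselves, and one recursion bounds the
exponents, the logarithms and $\dim T/C_m(T)$ together. The ingredients have
clear precedents. The induction in Lemma 2 is the reduction used in
\cite{N,H1,M1}, except that we retain the operators acting on the target. The
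factor $z^{r+s}$ appears in \cite{M2}, where Miyamoto uses it to obtain Euler
and Fuchsian systems for scalar correlation functions. Our equation
generalizes the three-point Knizhnik--Zamolodchikov equation \cite{KZ}, which
McRae \cite{Mc} solves recursively to construct intertwining operators for
affine Lie algebras; see also \cite{ARS} for conformal blocks of
quasi-rational modules. The construction in \S3 is a variant of the one in
\cite[\S3]{M1}. No result of these papers is assumed below.

\section{Proof of Key Theorem}
Set $\ell=\log z$. For a module $T$, let $\CS(T)$ be the space of formal series
$\sum_{\lambda\in\C}c_\lambda z^\lambda$ with $c_\lambda\in T[\ell]$ such that,
for each $\lambda$, we have $c_{\lambda-j}=0$ for all large $j\in\N$. As in
\cite{HLZ}, an element of $I\binom{T}{U\,\,W}$ is a bilinear map
$(u,w)\mapsto\CY(u,z)w\in\CS(T)$ satisfying
$\frac{d}{dz}\CY(u,z)=\CY(L(-1)u,z)$ and the Jacobi identity
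\begin{multline*}
\sum_{i\geq0}\binom ai z^{a-i}\CY(v_{b+i}u,z)w\\
=\sum_{i\geq0}(-1)^i\binom bi
\left\{z^iv_{a+b-i}\CY(u,z)w-(-1)^bz^{b-i}\CY(u,z)v_{a+i}w\right\}
\end{multline*}
for $a,b\in\Z$. This includes the operators of \cite{M1}, in which the powers
of $\log z$ are bounded.

Give $U\otimes W$ the total grading. For $u\in U_{(r)}$ and $w\in W_{(s)}$, put
$$\Phi(u\otimes w)=z^{r+s}\CY(u,z)w,\qquad v[n]=z^{\wt(v)-n-1}v_n,$$
and extend $\Phi$ linearly to $U\otimes W$. The two axioms are equivalent to
\begin{equation}\label{D}
z\frac{d}{dz}\Phi(u\otimes w)=\Phi\bigl((r+s)u\otimes w+L(-1)u\otimes w\bigr)
\end{equation}
and, after multiplication by $z^{r+s+\wt(v)-a-b-1}$,
\begin{multline}\label{J}
\sum_{i\geq0}\binom ai\Phi(v_{b+i}u\otimes w)\\
=\sum_{i\geq0}(-1)^i\binom bi
\left\{v[a+b-i]\Phi(u\otimes w)-(-1)^b\Phi(u\otimes v_{a+i}w)\right\}.
\end{multline}
The cases $(a,b)=(0,-m)$ and $(a,b)=(n,0)$ of \eqref{J} are
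\begin{align}
\Phi(v_{-m}u\otimes w)&=\sum_{i\geq0}(-1)^i\binom{-m}{i}
\left\{v[-m-i]\Phi(u\otimes w)-(-1)^m\Phi(u\otimes v_iw)\right\},\label{J1}\\
\Phi(u\otimes v_nw)&=v[n]\Phi(u\otimes w)
-\sum_{i\geq0}\binom ni\Phi(v_iu\otimes w).\label{J2}
\end{align}

Let $\fa$ be the algebra of noncommutative polynomials without constant term
in the symbols $v_{-k}$, where $\wt(v)>1-m$ and $k\geq m$. It acts on every
module $T$. Since $v_{-k}$ acts as a multiple of $(L(-1)^{k-m}v)_{-m}$, we have
$\fa T\subseteq C_m(T)$. The ring
$$R=\C+z\,\fa[[z]]$$
acts on $\CS(T)$ by multiplication of series. For $v$ and $k$ as above,
$v[-k]=z^{\wt(v)+k-1}v_{-k}$ has positive degree in $z$. Hence $R$ contains
every sum $\sum_{i\geq0}\gamma_i\,v[-m-i]$ with $\gamma_i\in\C$.

The subspaces $C_m(U)$ and $C_m(W)$ are graded, so we may choose homogeneous
bases of complements to them. Let $x_1,\ldots,x_d\in U\otimes W$ be the tensor
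products of these basis vectors.

\begin{statement}{Lemma 2}
For each $x\in U\otimes W$ there are $\rho_1,\ldots,\rho_d\in R$, independent
of $T$ and $\CY$, such that $\Phi(x)=\sum_{h=1}^d\rho_h\Phi(x_h)$.
\end{statement}

\pr
We use induction on the degree of a homogeneous $x$. Such an $x$ is a linear
combination of the $x_h$ and of tensors $v_{-m}u\otimes w$ and
$u\otimes v_{-m}w$ of the same degree as $x$, with $\wt(v)>1-m$. Apply
\eqref{J1} to the first kind of tensor and \eqref{J2} with $n=-m$ to the
second. The result is an $R$-linear combination, independent of $T$ and $\CY$,
of the values of $\Phi$ at $u\otimes w$ and at the finitely many nonzero
tensors $u\otimes v_iw$, $v_iu\otimes w$ with $i\geq0$. All of these have
smaller degree than $x$, because $\wt(v)+m-1$ exceeds both $0$ and
$\wt(v)-i-1$.
\prend

Let $\varphi$ be the column vector with entries $\Phi(x_1),\ldots,\Phi(x_d)$.
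Applying Lemma 2 to the right side of \eqref{D} gives
\begin{equation}\label{KZ}
z\frac{d\varphi}{dz}=(A_0+A_1z+A_2z^2+\cdots)\varphi,
\end{equation}
where $A_0\in M_d(\C)$ and $A_j\in M_d(\fa)$ for $j\geq1$. These matrices are
independent of $T$ and $\CY$. Write $\varphi=\sum_\lambda\varphi_\lambda z^\lambda$
with $\varphi_\lambda\in(\C^d\otimes T)[\ell]$, and let a prime denote
$d/d\ell$. Then \eqref{KZ} is the recursion
\begin{equation}\label{rec}
\varphi_\lambda'=(A_0-\lambda)\varphi_\lambda+\sum_{j\geq1}A_j\varphi_{\lambda-j}.
\end{equation}
Let $\Lambda$ be the set of eigenvalues of $A_0$. For $\lambda\in\C$, let
$G_\lambda\subseteq\C^d$ be the generalized eigenspace of $A_0$ and put
$\mu(\lambda)=\dim G_\lambda$. Thus $\sum_\lambda\mu(\lambda)=d$.

\begin{statement}{Lemma 3}
Let $X$ be a vector space, and let $\psi\in(\C^d\otimes X)[\ell]$ satisfy
$\psi'=(A_0-\lambda)\psi$. Then the $\mu(\lambda)$-th derivative of $\psi$
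vanishes, and the coefficients of the entries of $\psi$ span a subspace of $X$
of dimension at most $\mu(\lambda)$.
\end{statement}

\pr
Taylor's formula gives $\psi=\sum_k\frac{\ell^k}{k!}(A_0-\lambda)^k\psi(0)$.
Since $\psi$ is a polynomial, $\psi(0)\in G_\lambda\otimes X$. Hence the terms
with $k\geq\mu(\lambda)$ vanish. Also $\psi(0)\in G_\lambda\otimes X_0$ for a
subspace $X_0$ of dimension at most $\mu(\lambda)$, and then
$\psi\in(G_\lambda\otimes X_0)[\ell]$.
\prend

We now prove (1). Put $\nu(\lambda)=\sum_{j\geq0}\mu(\lambda-j)$. We claim that
the $\nu(\lambda)$-th derivative of $\varphi_\lambda$ is zero. In each coset of
$\Z$ we have $\varphi_\lambda=0$ far enough to the left, so by induction we may
assume the claim for all $\lambda-j$ with $j\geq1$. Differentiate \eqref{rec}
$\nu(\lambda-1)$ times. The last sum disappears, since
$\nu(\lambda-j)\leq\nu(\lambda-1)$. Lemma 3 therefore applies to the
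$\nu(\lambda-1)$-th derivative of $\varphi_\lambda$, and the claim follows from
$\nu(\lambda)=\nu(\lambda-1)+\mu(\lambda)$.

We have $\nu(\lambda)\leq d$ for all $\lambda$, and $\nu(\lambda)=0$ for
$\lambda\notin\Lambda+\N$. So each $\Phi(x_h)$ has the form stated in (1).
Multiplication by $R$ preserves this form, and Lemma 2 gives (1).

For (2), reduce all coefficients modulo $C_m(T)$ and denote the reduction by a
bar. Every term coming from $\fa$ becomes zero. Thus \eqref{rec} becomes
$\bar\varphi_\lambda'=(A_0-\lambda)\bar\varphi_\lambda$, while Lemma 2 and
surjectivity show that the coefficients of the entries of the
$\bar\varphi_\lambda$ span $T/C_m(T)$. By Lemma 3,
$\dim T/C_m(T)\leq\sum_\lambda\mu(\lambda)=d$.
\prend

\section{On fusion products}
In \cite{M1}, $\CF(U,W)$ consists of the pairs $(T,\CY)$ with $T$ an
$\N$-gradable module and $\CY$ surjective. One pair dominates another if a
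homomorphism of the targets carries the first operator to the second, and
$U\boxtimes W$ is the projective limit over the isomorphism classes of pairs.
A pair $(F,\CY^F)$ as in Main Theorem is a greatest element of this system, so
it is the projective limit. It is therefore enough to construct such a pair.

Let $\Phi_{\lambda,k}(x)$ be the coefficient of $z^\lambda\ell^k$ in $\Phi(x)$.
By \eqref{J2},
\begin{equation}\label{act}
v_n\Phi_{\lambda,k}(u\otimes w)=\Phi_{\lambda+\wt(v)-n-1,\,k}
\Bigl(u\otimes v_nw+\sum_{i\geq0}\binom ni v_iu\otimes w\Bigr).
\end{equation}
In particular, the coefficients of any intertwining operator span a submodule
of its target.

Choose representatives $(T^\alpha,\CY^\alpha)$ for the isomorphism classes of
all pairs of a module and a surjective intertwining operator on $U$ and $W$.
They form a set, since each $T^\alpha$ is a quotient of the vector space
$\oplus_{\C\times\N}(U\otimes W)$. Let each $v_n$ act coordinatewise on
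$P=\prod_\alpha T^\alpha$, and define
$$\Phi^F_{\lambda,k}(x)=\bigl(\Phi^\alpha_{\lambda,k}(x)\bigr)_\alpha\in P,
\qquad
F_\lambda={\rm Span}_\C\{\Phi^F_{\lambda,k}(x)\mid x\in U\otimes W,\ k\in\N\}.$$
Let $F=\oplus_{\lambda\in\C}F_\lambda$ be the external direct sum. The tensor on
the right of \eqref{act} does not depend on $\alpha$, so
\begin{equation}\label{deg}
v_nF_\lambda\subseteq F_{\lambda+\wt(v)-n-1}.
\end{equation}
This defines operators $v_n$ on $F$. Regarding $\Phi^F_{\lambda,k}(x)$ as an
element of the summand $F_\lambda$, we put
$$\Phi^F(x)=\sum_{\lambda,k}\Phi^F_{\lambda,k}(x)z^\lambda\ell^k,\qquad
\CY^F(u,z)w=z^{-r-s}\Phi^F(u\otimes w)$$
for $u\in U_{(r)}$ and $w\in W_{(s)}$.

\section{Proof of Main Theorem}
By Key Theorem (1), $\Phi^F_{\lambda,k}=0$ unless $\lambda\in\Lambda+\N$ and
$k<d$. So $\Phi^F$ takes values in $\CS(F)$ and has degree less than $d$ in
$\log z$. Write $\Lambda+\N$ as a finite disjoint union of sets $\lambda_e+\N$,
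and put $F_{(n)}=\oplus_eF_{\lambda_e+n}$. By \eqref{deg}, this is an
$\N$-grading of $F$ compatible with the operators $v_n$. In particular, for each
$t\in F$ we have $v_nt=0$ for large $n$.

The remaining module axioms are the vacuum property and the Jacobi identity,
which we apply in component form to a vector of $F_\lambda$. The remaining
axioms for $\CY^F$ are the coefficients of $z^\lambda\ell^k$ in \eqref{D} and
\eqref{J}. By \eqref{deg} and the truncation just proved, each of these is a
linear relation among finitely many vectors of a single summand
$F_\kappa\subseteq P$. It holds in every coordinate $T^\alpha$, and so it holds
in $F$. Thus $F$ is an $\N$-gradable module and $\CY^F\in I\binom{F}{U\,\,W}$.
By construction $\CY^F$ is surjective, and Key Theorem (2) gives
$\dim F/C_m(F)\leq d$.

Finally, let $\CY\in I\binom{T}{U\,\,W}$. After replacing $T$ by the submodule
spanned by the coefficients of $\CY$, we may assume that
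$(T,\CY)=(T^\alpha,\CY^\alpha)$ for some $\alpha$. The coordinate projections
$F_\lambda\to T^\alpha$ add up to a homomorphism $f:F\to T$ with
$f\circ\CY^F=\CY$. It is unique because $\CY^F$ is surjective.
\prend

\section{Discussion}
The proof treats all $m$ at once. It uses no dual modules, no maximal target,
no decomposition into indecomposable modules and no analytic theory of
differential equations. It also makes no use of $L(0)$ on $U$, $W$ or $T$, or
of the finite dimensionality of any homogeneous subspace. As a result, the
universal property holds for all weak modules $T$, and not only for
$\N$-gradable ones.

The simplest instance of \eqref{KZ} is familiar. Let $V$ be the rank one
Heisenberg VOA with normalized generator $h$, and let $U$ and $W$ be Fock
modules on which $h_0$ acts by $p$ and $q$. For $m=1$ we have $d=1$, and the
lowest vector $u$ of $U$ satisfies $L(-1)u=ph_{-1}u$. Equations \eqref{D} and
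\eqref{J1} give
$$z\frac{d\varphi}{dz}=\Bigl(pq+p\sum_{j\geq1}h_{-j}z^j\Bigr)\varphi .$$
Hence $\Lambda=\{pq\}$ and
$\varphi=z^{pq}\exp\bigl(p\sum_{j\geq1}h_{-j}z^j/j\bigr)t$ for some $t\in T$.

One may also restrict the family $(T^\alpha,\CY^\alpha)$ to operators without
logarithms. The same proof then shows that the product $U\boxtimes_{fp}W$
introduced at the end of \cite{M1} is a $C_m$-cofinite $\N$-gradable module,
and that it is universal for such operators.

\begin{thebibliography}{HLZ}
\bibitem[ARS]{ARS} A.~Yu.~Alekseev, A.~Recknagel and V.~Schomerus,
Generalization of the Knizhnik--Zamolodchikov equations, arXiv:hep-th/9610066.

\bibitem[H1]{H1} Y.-Z.~Huang, Differential equations and intertwining
operators, Commun. Contemp. Math. {\bf 7} (2005), 375--400.

\bibitem[H2]{H2} Y.-Z.~Huang, $C_1$-cofiniteness and vertex tensor categories,
arXiv:2509.20737.

\bibitem[H3]{H3} Y.-Z.~Huang, Cofiniteness and $P(z)$-tensor product bifunctors
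in orbifold theories associated to abelian but not-necessarily-finite groups,
arXiv:2601.12834.

\bibitem[HLZ]{HLZ} Y.-Z.~Huang, J.~Lepowsky and L.~Zhang, Logarithmic tensor
category theory, II: Logarithmic formal calculus and properties of logarithmic
intertwining operators, arXiv:1012.4196.

\bibitem[KZ]{KZ} V.~G.~Knizhnik and A.~B.~Zamolodchikov, Current algebra and
Wess--Zumino model in two dimensions, Nuclear Phys. B {\bf 247} (1984), 83--103.

\bibitem[Mc]{Mc} R.~McRae, Vertex algebraic intertwining operators among
generalized Verma modules for affine Lie algebras, arXiv:2001.00701.

\bibitem[MS]{MS} R.~McRae and V.~Sopin, Fusion and (non)-rigidity of Virasoro
Kac modules in logarithmic minimal models at $(p,q)$-central charge,
Phys. Scr. {\bf 99} (2024).

\bibitem[M1]{M1} M.~Miyamoto, $C_1$-cofiniteness and fusion products of vertex
operator algebras, arXiv:1305.3008.

\bibitem[M2]{M2} M.~Miyamoto, Associativity of fusion products of
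$C_1$-cofinite $\N$-gradable modules of vertex operator algebra,
arXiv:2105.01851.

\bibitem[N]{N} W.~Nahm, Quasi-rational fusion products,
Internat. J. Modern Phys. B {\bf 8} (1994), 3693--3702.
\end{thebibliography}

\end{document}
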